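\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\sO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\car}{\mathsf c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Mat}{Mat}
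\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\sEnd}{\mathcal{E}\mathit{nd}}

\begin{document}

\title{Filtered deformations of elliptic algebras\\ come from del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elliptic algebra is built from a vector bundle on an elliptic curve, an
ample line bundle and a translation. Rains constructed filtered deformations
of such algebras from rigid, unobstructed, torsion-free sheaves on
noncommutative del Pezzo surfaces, and conjectured that every nontrivial
filtered deformation arises in this way. We prove the conjecture and its
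converse for every bundle and every translation, over an algebraically closed
field of any characteristic. We also prove his second conjecture, that a
deformation which does not deform the center is trivial, and extend his
theorems on the center and the moduli stack to positive characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}

The question considered here goes back to Pinkham's study of cones over
elliptic curves \cite{Pi}. A filtered algebra whose associated graded is the
coordinate ring of such a cone is either that ring itself, or the ring of
functions on a (possibly singular) del Pezzo surface with an anticanonical
curve removed. Rains \cite{R1} asked whether this dichotomy persists for the
following noncommutative generalization. Let $E$ be an elliptic curve over an
algebraically closed field $k$, let $\tau$ be a translation, let $L$ be a line
bundle of degree $d>0$, and let $\Psi=L\otimes\tau_*(-)$. The {\em elliptic
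algebra} of a vector bundle $V\ne0$ on $E$ is
\[
B=B_{V,\Psi}=\bigoplus_{j\in\Z}\Hom(V,\Psi^jV).
\]
A {\em filtered deformation} of $B$ is a filtered algebra $A$ with an
isomorphism $\gr A\cong B$. Applying powers of $\Psi$ to summands of $V$ does
not change the deformation problem \cite[\S3]{R1}. We therefore always assume
that $V$ is {\em normalized}, meaning that the slopes of its indecomposable
summands lie in a half-open interval of length $d$.

Examples come from an elliptic noncommutative del Pezzo surface $X$, with
anticanonical curve $Q$, Serre functor $\theta[2]$, and natural transformation
$\alpha:\theta\to\mathrm{id}$ cutting out $Q$. Call a nonzero sheaf $M$ on $X$
{\em admissible} if it is torsion-free, $\Ext^1(M,M)=\Ext^2(M,M)=0$, and $M|_Q$
is a normalized vector bundle. By \cite[Prop.~5.1]{R1},
\[
A^+_M=\bigoplus_j\Hom(M,\theta^{-j}M),
\]
with its central element $\alpha$, is then the Rees algebra of a filtered
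deformation of $B_{M|_Q,\theta^{-1}}$. Conjecture 1 of \cite{R1} says that every
nontrivial filtered deformation has this form. The general results proved there
about an arbitrary deformation are, in characteristic 0, that the moduli stack
is closed in a weighted projective space and that the center deforms when
$\tau$ has finite order. The conjecture itself was verified for $V=\sO_E$ with
$d\le2$, for two untwisted families of rank 2, and by computer for generic
members of a list of further families. For $V=\sO_E$, related families were
constructed by Etingof and Ginzburg \cite{EG}, and the birational geometry of
the Rees algebras has been studied by Rogalski, Sierra and Stafford \cite{RSS}.

Our main result (Theorem \ref{thm:main}) is the full conjecture together with
its converse: {\em for any $V$ and $\Psi$, and in any characteristic, a
filtered deformation of $B_{V,\Psi}$ is nontrivial if and only if its Rees
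algebra is $A^+_M$ for an admissible sheaf $M$ on an elliptic noncommutative
del Pezzo surface.} We also show, again in any characteristic, that (a) the
moduli stack is closed in a weighted projective space, (b) the center deforms
when $\tau$ has finite order, and (c) in that case a deformation is trivial as
soon as the deformation of its center is trivial. For $\tau=1$, (c) is
Conjecture 2 of \cite{R1}. It follows that the families described in
\cite[\S6]{R1} account for every point of the moduli stack. We do not determine
the scheme structure of that stack.

Rains suggested reducing to translations of finite order, and identified the
obstacles that would remain: a center that stays a cone, the singular points of
the center, and the Brauer class. We follow that suggestion and remove the
three obstacles. The point of view is that of the theory of orders on surfaces
\cite{CI}. Our treatment of the cone is inspired by Kahn's work on reflexive
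modules over simple elliptic singularities \cite{Kahn}. At rational double
points we use the construction of Artin and Verdier \cite{AV}, and our control
of wild ramification is an elementary case of Kato's theory of Swan conductors
\cite{Kato}. The foundations of noncommutative rational surfaces are taken from
\cite{R2}.

\medskip

The paper is arranged as follows. Section 2 shows that all but at most one
dimension of the center survives in a deformation, and sets up reduction to
finite fields. Section 3 shows that the center defines either a cone or a del
Pezzo surface, and that the smooth locus of this surface has trivial Brauer
group. Section 4 states the facts we need about noncommutative surfaces and
proves the converse direction. Section 5 settles the case in which $\tau$ has
finite order, and Section 6 deduces the general case by a boundedness argument.

\section{Centers of filtered deformations}

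Filtrations are ascending and exhaustive, with finite-dimensional steps that
vanish in sufficiently negative degree. The Rees algebra of $A$ is
$R=A^+=\bigoplus_jA_{\le j}t^j$, so that $R/tR=B$. The deformation is {\em
trivial} if $R\to B$ has a section as a map of graded algebras. We multiply in
$B$ by $xy=\Psi^j(x)\circ y$ for $y\in B_j$, and likewise in $A_M^+$. (The
convention of \cite{R1} replaces both algebras by their opposites.)

Indecomposable bundles on $E$ are semistable, so normalization gives
\begin{equation}\label{eq:van}
\Hom(V,\Psi^jV)=0\quad(j<0),\qquad \Ext^1(V,\Psi^jV)=0\quad(j>0).
\end{equation}
Comparing slopes also shows that $\Psi$ is ample: for any coherent $F$ and
$j\gg0$, the sheaf $F$ is generated by $\Psi^{-j}V$ and
$\Ext^1(\Psi^{-j}V,F)=0$. By \cite[Thm.~4.5]{AZ}, $B$ is right Noetherian, hence
finitely presented, and the triple $(\coh E,V,\Psi)$ is recovered from $B$ as
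its noncommutative $\Proj$.

Suppose that $\tau$ has finite order $n$. Then
$\pi:E\to E'=E/\langle\tau\rangle$ is a cyclic \'etale cover, even when the
characteristic divides $n$. We have $\Psi^n\cong\pi^*L'\otimes(-)$, where the
norm $L'$ of $L$ has degree $d$. Put
\[
\cB=\bigoplus_{j\in\Z}\cB_j,\qquad \cB_j=\pi_*\sHom(V,\Psi^jV).
\]
Locally on $E'$ this is a matrix algebra over the skew Laurent ring
$\sO_E[u^{\pm1};\tau]$. It is therefore Azumaya over its center
$\cZ=\bigoplus_{m\in\Z}L'^m$, in which $L'^m$ has degree $nm$. We have
$B=H^0(\cB)$ and $Z(B)=H^0(\cZ)$. The algebra $B$ is finite over $Z(B)$, and
$\cB$ is its localization away from the vertex of $\Spec Z(B)$. Write
$\Der_Z(B)$ for the graded space of derivations of $B$ that kill $Z(B)$.

\begin{lem}\label{lem:der}
Suppose that $\tau$ has finite order.
\begin{enumerate}
\item[(a)] Every derivation or biderivation of $\cZ$ of negative degree is zero.
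\item[(b)] The space $\Der_Z(B)$ vanishes in negative degree, and $\Inn(B)$ has
codimension at most $1$ in it.
\end{enumerate}
\end{lem}

\begin{proof}
The relative spectrum of $\cZ$ is a $\G_m$-torsor over $E'$, so its tangent
bundle is pulled back from an extension of $\sO_{E'}$ by itself. A derivation
or biderivation of degree $j$ thus vanishes unless $n|j$, and is then a section
of an iterated extension of copies of $L'^{j/n}$. This gives (a).

Since $\cB$ is Azumaya, $\Der_Z(B)=\bigoplus_jH^0(\cB_j/\cZ_j)$. Let $j<0$. If
$n\nmid j$, then $\cZ_j=0$ and \eqref{eq:van} applies. Otherwise write
$V=\bigoplus V_\mu$ with $V_\mu$ semistable of slope $\mu$, and let
$\cG=\bigoplus\pi_*\sEnd(V_\mu)$. Then $\cB_j/\cZ_j$ is the sum of
$(\cG/\sO_{E'})\otimes L'^{j/n}$ and a direct summand of $\cB_j$. The bundle
$\cG$ becomes acyclic after twisting by a general line bundle of degree 0, and
hence so does the bundle $\cG/\sO_{E'}$. Thus neither summand has sections.
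Finally,
\[
\Der_Z(B)/\Inn(B)=\bigoplus_j\ker\bigl(H^1(\cZ_j)\to H^1(\cB_j)\bigr).
\]
The terms with $j<0$ vanish by what we just proved, and $H^1(\cZ_j)=0$ for
$j>0$. Only a subspace of $H^1(\sO_{E'})\cong k$ remains.
\end{proof}

The next argument refines the one in \cite[\S2]{R1}, which uses an idea of
Hayashi \cite{Ha}.

\begin{prop}\label{prop:codim}
If $\tau$ has finite order, then $\gr Z(A)$ has codimension at most $1$ in
$Z(B)$ for every filtered deformation $A$.
\end{prop}

\begin{proof}
Let $R^{(m)}$ be the subalgebra of those $a\in R$ with $[a,R]\subset t^mR$, and
let $Z_m$ be its image in $B$. For $a\in R^{(m)}$, the operator $t^{-m}[a,-]$
induces a derivation $\partial_a$ of $B$. Let $I_m$ be the space of these
derivations. Then $Z_1=Z(B)$ and $I_0=\Inn(B)$. For $m\ge1$ we have
$R^{(m)}\cap tR=tR^{(m-1)}$, so $I_{m-1}\subset I_m$ and $a\mapsto\partial_a$
induces an isomorphism $Z_m/Z_{m+1}\cong I_m/I_{m-1}$. Hence
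\[
\dim Z(B)/Z_m=\dim I_{m-1}/I_0 .
\]

We claim that $I_m\subset\Der_Z(B)$ for all $m$. Assume this for $m-1$. Then
$Z_m$ has codimension at most 1 in $Z(B)$ by Lemma \ref{lem:der}(b), so the two
algebras agree away from the vertex. Moreover, for $z\in Z(B)$, the element
$\partial_a(z)$ depends only on the image of $a$ in $Z_m$. It defines a
biderivation $Z_m\times Z(B)\to Z(B)$ of degree $-m$. This localizes to a
biderivation of $\cZ$, which is zero by Lemma \ref{lem:der}(a), proving the
claim.

Thus $\bigcap_mZ_m$ has codimension at most 1. The chain $R^{(m)}$ stabilizes in
each degree, with intersection $Z(R)$, so $\bigcap_mZ_m=\gr Z(A)$.
\end{proof}

We now allow any $\tau$.

\begin{lem}\label{lem:spread}
Let $A$ be a filtered deformation of $B$. There are a finitely generated
subring $T\subset k$, a model $(E_T,\Psi_T,V_T)$ with normalized fibers, and a
finitely presented graded $T[t]$-algebra $R_T$, with the following properties.
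The graded pieces of $R_T$ are projective over $T$, and $R_T\otimes_Tk=A^+$.
Each geometric fiber $R_s$ is the Rees algebra of a filtered deformation $A_s$
of $B_{V_s,\Psi_s}$. If $A$ is nontrivial, then so is every $A_s$.
\end{lem}

\begin{proof}
Choose $T$ over which $E$, $\tau$, $L$ and the $V_\mu$ are defined. After
localizing, the $V_\mu$ are semistable on all fibers and $\Ext^1(V_T,V_T)$ is
flat. By \eqref{eq:van}, the graded pieces of $B_T=B_{V_T,\Psi_T}$ are then
projective and commute with base change. Every coherent sheaf on $E_T$ is a
quotient of a vector bundle, whose slopes are bounded uniformly over the
fibers. Hence $\Psi_T$ is ample, and $B_T$ is right Noetherian by
\cite[Thm.~4.5]{AZ}. It thus has a finite homogeneous presentation
$T\langle x_i\rangle/(\rho_l)$.

Lifts of the $x_i$ to $R$ satisfy relations $\rho_l=t\sigma_l$. Enlarge $T$ to
contain the coefficients of the $\sigma_l$, and put
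$R_T=T[t]\langle x_i\rangle/(\rho_l-t\sigma_l)$. Since $R_T/tR_T=B_T$, the
module $(R_T)_j$ is locally generated by $\sum_{i\le j}\dim B_i=\dim R_j$
elements. Since $R_T\otimes k\to R$ is onto, its generic rank is at least this
number. It is therefore projective of that rank. It follows that
$R_T\otimes k=R$ and that $t$ is regular on every fiber.

The graded sections of $R_T\to B_T$ form an affine $T$-scheme of finite type. If
$A$ is nontrivial, its generic fiber is empty, so it is empty after localizing
$T$.
\end{proof}

The closed points of $\Spec T$ have finite residue fields, so $\tau_s$ has
finite order at each of them.

\begin{thm}
In any characteristic, $B$ has no nonzero derivation of negative degree.
Consequently its moduli stack of filtered deformations is a closed substack of
a weighted projective space.
\end{thm}

\begin{proof}
If $\tau$ has finite order, such a derivation kills the center by Lemma
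\ref{lem:der}(a), and so vanishes by Lemma \ref{lem:der}(b). In general, the
derivations of a given degree are the solutions of a finite linear system over
$T$. A nonzero solution over $k$ would force one at every closed point. The
last assertion now follows from \cite[Prop.~2.3]{R1}.
\end{proof}

\section{The central surface}

In this section $\tau$ has finite order $n$, and $A$ is a filtered deformation
of $B$. By Proposition \ref{prop:codim}, $Z(R)/tZ(R)=\gr Z(A)$ is a finitely
generated domain over which $B$ is finite. Hence $Z(R)$ is a finitely generated
domain of dimension 3 over which $R$ is finite. Let $Y=\Proj Z(R)$, let $\cA(j)$
be the coherent sheaf associated to $R(j)$, and put $\cA=\cA(0)$.
Multiplication by $t$ gives inclusions $\cA(j-1)\subset\cA(j)$ with quotient
$\cB_j$.

\begin{prop}\label{prop:Y}
The surface $Y$ is normal, and its smooth locus contains $E'$ as an ample
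divisor with normal bundle $L'$. The sheaves $\cA(j)$ are reflexive, and
\[
H^0(\cA(j))=A_{\le j},\qquad H^1(\cA(j))=0,\qquad H^2(\cA(j))=0\ \text{ if }j\ge0.
\]
The $\sO_Y$-algebra $\cA$ is Azumaya outside $E'$ and a finite set.
\end{prop}

\begin{proof}
The algebra $\gr Z(A)$ lives in degrees divisible by $n$ and agrees with $Z(B)$
in large degree. So $\sO_Y(n)$ is an ample line bundle, and its section $t^n$
has zero scheme $\Proj\gr Z(A)=E'$, on which the bundle restricts to $L'$. Thus
$Y$ is smooth along $E'$. By ampleness, any closed subset of $Y$ missing $E'$ is
finite. This applies in particular to the singular locus.

Since $B=\bigoplus H^0(\cB_j)$, the module $B$ has depth 2 at the vertex, so $R$
has depth 3. This gives the formulas for $H^0$ and $H^1$, and shows that $R$,
and hence each $\cA(j)$, is maximal Cohen--Macaulay. By \eqref{eq:van},
$H^2(\cA(j-1))\cong H^2(\cA(j))$ for $j>0$, and these groups vanish for $j\gg0$.
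Now $Y\setminus E'=\Spec Z(A)$, and $Z(A)$ is the kernel of the map
$A\to A^{\oplus a}$ given by commutators with a set of generators. Hence $Y$
satisfies $S_2$ and is normal, and the $\cA(j)$ are reflexive.

At a point of $\Spec Z(R)$ with $t=0$, other than the vertex, $R/tR$ is Azumaya
over $Z(R)/tZ(R)$. As $t$ is regular, $R$ is free, and therefore Azumaya, over
$Z(R)$ at that point. So the non-Azumaya locus of $R$ is the cone over a closed
subset of $Y$ that misses $E'$.
\end{proof}

Let $f:S\to Y$ be the minimal resolution, let $C$ be its reduced exceptional
curve, and put $U=S\setminus C$. The following dichotomy is well known for
Gorenstein surfaces with ample anticanonical class \cite{HW}. We give an
argument because we do not yet know that $Y$ is Gorenstein.

\begin{prop}\label{prop:dich}
One of the following holds.
\begin{enumerate}
\item[(1)] {\rm(Del Pezzo case.)} The surface $S$ is rational, $E'$ is
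anticanonical, and $Y$ has only rational double points.
\item[(2)] {\rm(Cone case.)} We have $S=\P(\sO_{E'}\oplus L')$, and $C$ is the
section disjoint from $E'$.
\end{enumerate}
\end{prop}

\begin{proof}
The divisor $E'$ is nef and $K_S\cdot E'=-d<0$, so $S$ is birationally ruled.
If $S$ is rational, then $H^1(K_S)=0$, and adjunction gives an effective divisor
$D\sim K_S+E'$. As $D\cdot E'=0$, this divisor is $f$-exceptional. Then
$D^2=K_S\cdot D\ge0$ by minimality, so $D=0$. The components of $C$ are
therefore $-2$-curves, and (1) holds.

Otherwise $S$ is ruled over a curve of positive genus. That curve is dominated
by $E'$, so has genus 1. On a geometrically ruled surface over such a curve, a
divisor $\Gamma$ of fiber degree $a$ satisfies $(2\Gamma+aK)^2=0$ and $K^2=0$.
Hence
\begin{equation}\label{eq:ruled}
\Gamma\cdot(\Gamma+aK)=0 .
\end{equation}
Let $a$ be the fiber degree of $E'$. Write $S$ as an iterated blowup of a
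geometrically ruled surface, and let $m_i\le a$ be the multiplicities of the
images of $E'$ at the centers. By \eqref{eq:ruled},
\[
d(1-a)=E'\cdot(E'+aK_S)=\sum_im_i(a-m_i)\ge0 .
\]
So $E'$ is a section. A reducible fiber would contain a $-1$-curve missing $E'$,
contrary to minimality, so $S$ is geometrically ruled. If $\Gamma$ is a
component of $C$, of fiber degree $a$, then \eqref{eq:ruled} gives
$0\le2p_a(\Gamma)-2=(1-1/a)\Gamma^2$. Thus $\Gamma$ is a section disjoint from
$E'$, and (2) holds.

It remains to exclude the possibility that $Y=S$ is a smooth elliptic ruled
surface. Since $H^1(\cA)=0$, the section $1$ of $\cA$ would extend to a family
of sections of $\cA\otimes\xi$, for $\xi$ near $0$ in $\Pic^0(Y)$. Multiplication
by these sections gives $\cA\cong\cA\otimes\xi$ for all $\xi$ in a nonempty open
set. Taking determinants gives a contradiction.
\end{proof}

\begin{thm}\label{thm:center}
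If $\tau$ has finite order, then in any characteristic $Z(A)$ is a filtered
deformation of $Z(B)$.
\end{thm}

\begin{proof}
We have $Z(A)_{\le nm}=H^0(S,\sO_S(mE'))$, so it suffices to show that this
space surjects onto $H^0(E',L'^m)$. This is clear in the cone case. In the del
Pezzo case it holds because $H^1(S,\sO_S(mE'))=0$ for $m\ge0$, by induction on
$m$.
\end{proof}

\begin{prop}\label{prop:br}
In both cases, $\Br(U)=0$.
\end{prop}

\begin{proof}
We have $\Br(S)=0$, since $S$ is birationally ruled. The group $\Br(U)$ is
torsion, so let $\beta\in\Br(U)$ be killed by a prime $\ell$.

Suppose that $\ell$ is invertible in $k$. In the cone case $U$ is a line bundle
over $E'$, so $H^2(U,\mu_\ell)=H^2(E',\mu_\ell)$ consists of Chern classes. In
the del Pezzo case, the residues of $\beta$ are cyclic covers of the components
of $C$. They are branched only at the nodes, and the two branchings at each node
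cancel \cite{AM}. The curve $C$ is a disjoint union of trees of rational curves,
and a tame cover of $\P^1$ with at most one branch point is trivial. Working
inward from the leaves, all residues vanish, so $\beta\in\Br(S)=0$.

Now let $\ell=p$ be the characteristic, and let $\car$ be the Cartier operator.
The \'etale sheaf $\nu=\G_m/p$ is quasi-isomorphic to the complex
$[\Omega^1_{\rm cl}\xrightarrow{1-\car}\Omega^1]$ in degrees $0$ and $1$, where
``cl'' denotes closed forms \cite[III.4.14]{Mi}. The class $\beta$ comes from
$H^1(U,\nu)$. For $D\ge0$ supported on $C$, put
$\Omega^i_D=\Omega^i_S(\log C)(D)$.

Take local coordinates with $C\subset\{xy=0\}$, and decompose forms over
$\sO_S^p$ according to the monomials $x^ay^b$, $0\le a,b<p$, in the basis
$\dd x/x$, $\dd y/y$. Each $\Omega^i_D$ is the sum of its components. On the
$(a,b)$ component, $\dd$ is multiplication by $a\,\dd x/x+b\,\dd y/y$. The
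operator $\car$ takes the $p$-th root of the $(0,0)$ component. Hence
\begin{equation}\label{eq:cartier}
\car(\Omega^1_{D,\rm cl})\subset\Omega^1_{\lfloor D/p\rfloor},\qquad
\dd\Omega^1_D=\Omega^2_D\cap\ker\car .
\end{equation}
We can thus form $\cF_D=[\Omega^1_{D,\rm cl}\xrightarrow{1-\car}\Omega^1_D]$.
Since $U\to S$ is affine, $H^1(U,\nu)=\varinjlim_D\bH^1(S,\cF_D)$.

If $D\ne0$, then $D\cdot(K_S+C+D)<0$. In the cone case this holds because
$(K_S+C)\cdot C=0$. In the del Pezzo case we may treat the connected components
of $C$ separately. Then $K_S\cdot D=0$, $C^2=-2$ and $(C+D)^2\le-2$, so
\[
2D\cdot(C+D)=D^2+(C+D)^2-C^2<0 .
\]
Choose a component $C_i$ of $D$ with $(K_S+C+D)\cdot C_i<0$, and put $D'=D-C_i$.
By \eqref{eq:cartier}, $\car$ induces zero on $\cF_D/\cF_{D'}$. The differential
of this quotient is therefore injective, and by \eqref{eq:cartier} again its
cokernel satisfies
\[
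\dd\Omega^1_D/\dd\Omega^1_{D'}\subset\Omega^2_D/\Omega^2_{D'}=\sO_{C_i}(K_S+C+D).
\]
The last sheaf has no sections, so $\bH^1(\cF_{D'})\to\bH^1(\cF_D)$ is onto. By
induction, $\beta$ comes from $\bH^1(\cF_0)$.

Taking residues identifies the quotient of $\cF_0$ by the complex of regular
forms with the sum of the Artin--Schreier complexes of the $C_i$. This gives an
exact sequence
\[
H^1(S,\nu)\to\bH^1(S,\cF_0)\to\bigoplus_iH^1(C_i,\Z/p).
\]
In the del Pezzo case the last term vanishes, so $\beta\in\Br(S)=0$. In the cone
case, the image of our class is killed by a cyclic \'etale cover
$\tilde E\to E'\cong C$. The same sequence on $S\times_{E'}\tilde E$ shows that
$\beta$ dies on $\A^1_{k(\tilde E)}$. By Hochschild--Serre, the restriction of
$\beta$ to the generic fiber $\A^1_{k(E')}$ then comes from $\Br(k(E'))=0$. Hence
$\beta=0$.
\end{proof}

\medskip

Let $\eta$ be the generic point of $E'$, and let $\sigma$ generate $\Gal(E/E')$.
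Consider an order $\Gamma$ over $\sO_{S,\eta}$ in a central simple
$k(S)$-algebra, with radical $\mathfrak r$. We say that $\Gamma$ has {\em
ramification $\sigma$} if $\mathfrak r=w\Gamma=\Gamma w$ for some $w$,
$\mathfrak r^n=\mathfrak m_\eta\Gamma$, the quotient $\Gamma/\mathfrak r$ is a
matrix algebra over $k(E)$, and conjugation by $w$ acts on $k(E)$ as $\sigma$.

The order $\cA_\eta$ has this form, with $\mathfrak r^j=\cA(-j)_\eta$. Indeed, we
can take $w=t\tilde u^{-1}$, where $\tilde u$ lifts a unit of degree 1 in
$\cB_\eta$. In particular, its ramification depends only on $\tau$.

\begin{lem}\label{lem:ram}
An order with ramification $\sigma$ is maximal. Its Brauer class over the
completion $F$ of $k(S)$ at $\eta$ depends only on $\sigma$.
\end{lem}

\begin{proof}
The radical is principal with simple quotient, so the order is maximal
\cite[Thm.~2.3]{AG}. Its completion is thus a matrix algebra over the valuation
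ring of a division algebra $\Delta$. Here $\Delta$ has residue field $k(E)$ and
ramification index $n$, so $[\Delta:F]=n^2$. By Hensel's lemma, $\Delta$ contains
the unramified extension $F'/F$ with residue field $k(E)$. By Skolem--Noether,
some $u\in\Delta^*$ normalizes $F'$ and induces $\sigma$. Hence $\Delta$ is the
cyclic algebra $(F'/F,\sigma,u^n)$. The action of $u$ on the residue field shows
that $u^n\in F$ has valuation $1$ modulo $n$. All units of $F$ are norms from
$F'$, by Tsen's theorem and Hensel's lemma, so this determines $\Delta$.
\end{proof}

By a {\em model} for $\cA$ we mean a locally free order $\Lambda$ on $S$ that is
Azumaya off $E'\cup C$, has the same ramification at $\eta$ as $\cA$, and has an
invertible ideal $J$ with $\Lambda/J\cong\pi_*\sO_E$ and $J^n=\Lambda(-E')$.

A right $\Lambda$-module $N$ that is locally free over $\sO_S$ is locally
projective near $E'$. Indeed, $NJ^{n-1}/NJ^n\subset N/N(-E')$ has no submodule
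of finite length, so neither does $N/NJ$. Thus $N/NJ$ is a vector bundle on $E$.
Since also $\Tor_1^\Lambda(N,\Lambda/J)=0$, Nakayama's lemma gives the claim.

\begin{prop}\label{prop:morita}
If $\Lambda$ is a model for $\cA$, there is a locally projective right
$\Lambda$-module $N$ on $U$ with isomorphisms
\[
\cA(j)|_U\cong\sHom_\Lambda(N,NJ^{-j})
\]
compatible with products and inclusions.
\end{prop}

\begin{proof}
The difference of the Brauer classes of $\cA$ and $\Lambda$ is unramified at
every codimension 1 point of $U$, by Proposition \ref{prop:Y} and Lemma
\ref{lem:ram}. By purity it lies in $\Br(U)=0$. So the generic stalk of $\cA$ is
the endomorphism algebra of a module over the generic stalk of $\Lambda$. Choose
a coherent $(\cA,\Lambda)$-subbimodule on $U$ that spans this module, and let $N$
be its reflexive hull. Then $N$ is locally free over $\sO_U$, hence locally
projective.

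The inclusion $\cA|_U\subset\sEnd(N)$ is an equality, because both sides are
reflexive and $\cA$ is maximal in codimension 1. The radical of $\sEnd(N)_\eta$
is $\sHom(N,NJ)_\eta$. Thus $\cA(j)|_U$ and $\sHom(N,NJ^{-j})$ are reflexive
subsheaves of the same constant sheaf that agree in codimension 1, so they are
equal.
\end{proof}

\section{Noncommutative del Pezzo surfaces}

We use the elliptic noncommutative del Pezzo surfaces of \cite[\S4]{R1}. Such a
surface $X$ is a noncommutative even Hirzebruch surface, or a noncommutative
plane blown up in at most eight points of $Q$. Its parameters are the smooth
genus 1 curve $Q$, a class $q\in\Pic^0(Q)$, and the classes in $\Pic(Q)$ that
define the plane or ruled surface and the blown-up points. These can be chosen
freely. For $q=0$ one obtains the commutative weak del Pezzo surfaces with a
smooth anticanonical curve. We need the following facts, which hold in every
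characteristic.

\begin{enumerate}
\item[(N1)] The category $\coh X$ is Noetherian of global dimension 2, with
Serre functor $\theta[2]$. The cone of $\alpha$ is derived restriction to $Q$.
On $\coh Q$, the functor $\theta^{-1}$ induces an autoequivalence of the form
$\Psi$, of degree $Q^2$ and with translation $q$. The group $K_0(X)$ is finitely
generated, with coordinates rank, $c_1$ and $\chi$. An object of rank $r$
satisfies
\[
\chi(M,M)=-r^2+2r\chi(M)-c_1(M)\cdot(c_1(M)+rQ).
\]
See \cite[\S4]{R1} and \cite[\S\S4,7]{R2}.

\item[(N2)] For each $D\in\NS(X)$ there is a torsion-free exceptional ``line
bundle'' $\sO_X(D)$. There is also an equivalence with another such surface
which twists line bundles by $D$ and respects $\theta$ and $\alpha$. Ample
classes $D$ exist: for any sheaf $F$ and $m\gg0$, the sheaf $F$ is generated by
$\sO_X(-mD)$ and $\Ext^{>0}(\sO_X(-mD),F)=0$ \cite[Thm.~9.10]{R2}. Every
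exceptional torsion-free sheaf of rank 1 is a line bundle, by (N1) and
\cite[Prop.~5.14]{R1}.

\item[(N3)] The construction works in families \cite[\S6]{R2}. The surfaces of a
given degree, with their blowdown structure and choice of $\alpha$, are the
geometric fibers of a family over a parameter scheme $H$ of finite type over
$\Z$. Over any Noetherian $H$-scheme there is a category of perfect objects,
with perfect $R\Hom$ complexes and a relative full exceptional collection. The
members of this collection are line bundles and the cones $\sO_{e_i}(-1)$ of the
maps $\sO_X\to\sO_X(e_i)$. All of this, as well as the line bundles, $\theta$,
$\alpha$ and restriction to $Q$, commutes with base change.

\item[(N4)] Suppose that $q$ has finite order $n$, and let
$\pi:Q\to Q'=Q/\langle q\rangle$. Let $S\supset Q'$ be the commutative surface
whose parameters are the norms of those of $X$. Then $\coh X$ is the category of
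coherent right modules over a locally free maximal order $\Lambda$ of rank $n^2$
on $S$, which is Azumaya off $Q'$, with $\sO_X=\Lambda$. See \cite{Ar} for
planes and \cite[\S3]{R2} for ruled surfaces and blowups.
\end{enumerate}

In the situation of (N4), $\theta$ is the tensor product with the dualizing
bimodule of $\Lambda$. By (N1), $\alpha$ identifies this bimodule with an
invertible ideal $J$ such that $\Lambda/J=\pi_*\sO_Q$. Comparing ranks gives
$J^n=\Lambda(-Q')$. The ramification of $\Lambda$ is translation by $\pm q$, the
sign being fixed by conventions.

\begin{prop}\label{prop:nontriv}
For any admissible $M$, the filtered deformation with Rees algebra $A^+_M$ is
nontrivial.
\end{prop}

\begin{proof}
Suppose that $A^+_M\to B_{M|_Q,\theta^{-1}}$ has a graded section, and let $x$ be
any point of $Q$. By ampleness there is an exact sequence
\[
V_2\to V_1\to V_0\to\sO_x\to0
\]
in which $V_i$ is a sum of copies of $\theta^{j_i}M|_Q$, with $j_0<j_1<j_2$. The
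section lifts $V_2\to V_1\to V_0$ to a complex $M_2\to M_1\to M_0$ of
torsion-free sheaves on $X$. Let $I$ be the image of $M_1$ in $M_0$. Its
underived restriction to $Q$ is a quotient of the cokernel of $V_2\to V_1$, and
that cokernel injects into $V_0$. Hence $I|_Q\to V_0$ is injective, and the
derived restriction of $M_0/I$ is $\sO_x$.

Thus the image of $K_0(X)\to K_0(Q)$ contains $[\sO_x]$ for every $x$. This is
impossible, since $K_0(X)$ is finitely generated and $\Pic(Q)$ is not.
\end{proof}

We will need to pass from a special fiber to the generic one. Consider the
following condition on a sheaf $M$:
\begin{enumerate}
\item[$(*)$] there is a line bundle $G$ such that $\Ext^{>0}(M,G)=0$ and $M$
embeds in a finite sum of copies of $G$.
\end{enumerate}

\begin{lem}\label{lem:gener}
Let $T'\subset k$ be a Noetherian local subring with algebraically closed
residue field $\kappa$, and let $M$ be a perfect object on a family of surfaces
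over $T'$. If $M_\kappa$ is a sheaf, then so is $M_k$. If moreover $M_\kappa$
satisfies $(*)$, then $M_k$ is torsion-free.
\end{lem}

\begin{proof}
By semicontinuity, $\Ext^i(G,M_k)=0$ for every line bundle $G$ and every
$i\notin[0,2]$. Take $G=\sO_X(-mD)$ with $D$ ample on $X_k$ and $m\gg0$. Then
$\Ext^i(G,M_k)=\Hom(G,h^iM_k)$, so $h^iM_k=0$ for $i\notin[0,2]$.

Next choose a line bundle $G$ that generates $M_\kappa$ and has
$\Ext^{>0}(G,M_\kappa)=0$. A surjection $G^{\oplus a}\to M_\kappa$ lifts to $T'$.
This gives a triangle $M'\to G^{\oplus a}\to M$ with $M'_\kappa$ a sheaf, and
$h^iM_k\cong h^{i+1}M'_k$ for $i\ge1$. Since $M'$ satisfies the same hypothesis
as $M$, we find first that $h^2M_k=0$ for every such $M$, and then that
$h^1M_k=0$.

Under $(*)$, the embedding $M_\kappa\to G^{\oplus a}$ lifts to $T'$. The special
fiber of its cone is a sheaf, hence so is the generic fiber. Thus $M_k$ embeds
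in $G_k^{\oplus a}$.
\end{proof}

\section{Translations of finite order}

We return to the notation of Section 3. In each case of Proposition
\ref{prop:dich} we choose a model $\Lambda$, and then extend the module $N$ of
Proposition \ref{prop:morita} across $C$.

\begin{prop}\label{prop:cone}
In the cone case, $A$ is trivial.
\end{prop}

\begin{proof}
Let $\cS=\bigoplus\cS_j$ be the sheaf of algebras $\cB$ attached to $V=\sO_E$.
The open sets $S\setminus C$ and $S\setminus E'$ are the relative spectra of
$\cZ_{\le0}$ and $\cZ_{\ge0}$. The algebras $\cS_{\le0}$ and $\cS_{\ge0}$ on them
glue to a model $\Lambda$, with $J$ given by $\cS_{<0}$. Similarly, $\cS_{>0}$
gives an invertible ideal $I$ with $\Lambda/I=\pi_*\sO_E$ and $I^n=\Lambda(-C)$.
As along $E'$, modules that are locally free over $\sO_S$ are locally projective
along $C$. The autoequivalence $\Phi=-\otimes I/I^2$ of $\coh E$ raises slopes by
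$d$.

For a locally projective extension $M$ of $N$ to $S$, put $W=M/MI$. Replacing $M$
by $MI^j$, we can make all slopes of $W$ positive. Among extensions with this
property, choose one with $\deg W$ minimal. Let $W'\subset W$ be the sum of the
summands of slope greater than $d$. The preimage $M'$ of $\Phi^{-1}W'$ under
$MI^{-1}\to\Phi^{-1}W$ is again a locally projective extension, and there is an
exact sequence
\[
0\to W/W'\to M'/M'I\to\Phi^{-1}W'\to0 .
\]
All slopes of the middle term are positive, so minimality forces $W'=0$. The
slopes of $W$ thus lie in $(0,d]$, and therefore
\[
\Hom(W,\Phi^{-j}W)=\Ext^1(W,\Phi^jW)=0\qquad(j>0).
\]

The sheaves $\sHom(M,MI^j)$ form a filtration with quotients
$\pi_*\sHom(W,\Phi^jW)$. The first vanishing says that no endomorphism of $M$
defined on a punctured neighborhood of the vertex has a pole along $C$. Hence
$f_*\sHom(M,MJ^{-j})=\cA(j)$. The second vanishing and the theorem on formal
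functions give $R^1f_*\sEnd(M)=\Ext^1(W,W)$. Since $H^1(Y,\cA)=0$, the Leray
spectral sequence shows that
\begin{equation}\label{eq:inj}
H^1(S,\sEnd(M))\to\Ext^1(W,W)\quad\text{is injective.}
\end{equation}

The grading of $\cS$ gives an action of $\G_m$ on $(S,\Lambda)$. It is trivial on
$\Lambda/I$ and on $\Lambda/J$, and has weight $j$ on $J^{-j}/J^{1-j}$. Let
$g=1+\epsilon\in\G_m(k[[\epsilon]])$. We construct a compatible system of
$g$-semilinear automorphisms $\phi_m$ of $M\otimes k[\epsilon]/\epsilon^m$,
starting with $\phi_1=1$. By local projectivity $\phi_m$ lifts locally, and the
obstruction to a global lift lies in $H^1(\sEnd(M))$. Its image in $\Ext^1(W,W)$
is the obstruction to lifting the automorphism induced on
$W\otimes k[\epsilon]/\epsilon^m$. That automorphism is linear, so it lifts. By
\eqref{eq:inj}, $\phi_m$ lifts as well.

Conjugation by the $\phi_m$ defines a filtered automorphism $\gamma$ of
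$A\otimes k[[\epsilon]]$, since $A_{\le j}=\Hom(M,MJ^{-j})$. The $\phi_m$ act
linearly on $M/MJ$, through a unit $c$ of
\[
\End(M/MJ)[[\epsilon]]=B_0[[\epsilon]]=A_{\le0}[[\epsilon]].
\]
On $\gr_jA$, the automorphism $\gamma$ is $g^j$ times conjugation by $c$. After
composing with an inner automorphism, it acts on $\gr_jA$ as $g^j$. These scalars
are distinct, so the eigenspaces of $\gamma$ give a grading of
$A\otimes k((\epsilon))$ that splits the filtration. The finite type $k$-scheme
of graded sections of $R\to B$ is thus nonempty, and so has a $k$-point.
\end{proof}

\begin{prop}\label{prop:dp}
In the del Pezzo case there are a noncommutative del Pezzo surface $X$ of degree
$d$, with $q$ of order $n$, and an admissible sheaf $M$ satisfying $(*)$, such
that $A^+\cong A^+_M$ with $t\mapsto\alpha$.
\end{prop}

\begin{proof}
The surface $S$ is an even Hirzebruch surface or an iterated blowup of $\P^2$ at
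points of the anticanonical curve $E'$. Lift its parameters through the
surjective norm map $\Pic(E)\to\Pic(E')$. Choose the generator $q$ of
$\langle\tau\rangle$ that yields the same ramification as $\cA$. By (N4), the
resulting surface $X$ has $Q=E$ and is given by an order $\Lambda$ on $S$. This
order is a model for $\cA$, and is Azumaya along $C$.

Let $y\in Y$ be a singular point, and put
$\hat S=S\times_Y\Spec\hat\sO_{Y,y}$. The algebra $\Lambda$ splits on the
exceptional curve of $\hat S$, because curves over $k$ have trivial Brauer
group. A splitting module lifts to every thickening, since the obstructions lie
in $H^2$ of a curve. It then algebraizes, so $\Lambda$ splits on $\hat S$. Under
the resulting Morita equivalence, $N$ becomes a vector bundle $N_0$ on
$\hat S\setminus C$.

Following \cite{AV}, let $M_0$ be the extension of $N_0$ to $\hat S$ generated by
$H^0(N_0)$. As $y$ is a rational singularity, $H^1(M_0)=0$. The sheaves $M_0$ and
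$M_0^{\vee\vee}$ have the same sections, so their finite length quotient is zero.
Thus $M_0$ is locally free. Moreover $H^0(M_0)=H^0(N_0)$ and $H^1(M_0)=0$ give
$H^1_C(M_0)=0$. Since $\omega_{\hat S}$ is trivial, duality gives
$H^1(M_0^\vee)=0$. Now $\sEnd(M_0)$ is a quotient of a sum of copies of
$M_0^\vee$, so $H^1(\sEnd(M_0))=0$. Also, by construction, every endomorphism of
$N_0$ preserves $M_0$.

Formal gluing at all singular points produces a locally projective
$\Lambda$-module $M$ extending $N$, with
\[
Rf_*\sHom(M,MJ^{-j})=\cA(j)\qquad\text{for all }j.
\]
As $MJ^{-j}=\theta^{-j}M$, Proposition \ref{prop:Y} gives $A^+\cong A_M^+$ and
$\Ext^1(M,M)=\Ext^2(M,M)=0$. Restricting to $E'$ gives an isomorphism of algebras
$\pi_*\sEnd(M|_Q)\cong\pi_*\sEnd(V)$. So $M|_Q$ differs from $V$ by an
automorphism of $E$ and a twist by a line bundle, and is therefore normalized.

Finally, let $G=\Lambda\otimes\sO_S(D)$ with $D$ sufficiently ample on $S$. This
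sheaf is exceptional and torsion-free of rank 1, so it is a line bundle by (N2).
The bundle $\sHom(M,G)$ on $S$ is globally generated and has no higher
cohomology, which gives $(*)$.
\end{proof}

\begin{cor}
If $\tau$ has finite order and $Z(A)$ is the trivial deformation of $Z(B)$, then
$A$ is trivial.
\end{cor}

\begin{proof}
The surface $Y$ is then birational to $E'\times\P^1$, so we are in the cone case.
\end{proof}

\section{Classification}

To pass from finite fields to $k$, we need the pairs $(X,M)$ found above to lie
in one family of finite type.

\begin{lem}\label{lem:bdd}
Fix $d$, $r$ and $b$. There are an $H$-scheme $P_0$ of finite type and a perfect
object on the corresponding family of surfaces with the following property. Let
$X$ have degree $d$ and $q$ of finite order, and let $M$ be an admissible sheaf
of rank $r$ with $\dim\End(M)=b$. Then some twist of $(X,M)$ as in {\rm(N2)} is a
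geometric fiber of this family.
\end{lem}

\begin{proof}
By twisting, we may take $c_1(M)$ in a fixed finite set of representatives for
$\NS(X)/r\NS(X)$. The equation $\chi(M,M)=b$ then determines $\chi(M)$, so there
are finitely many possibilities for $[M]$. The slopes of $M|_Q$ are within $d$ of
$c_1(M)\cdot Q/r$, so they are bounded.

Let $G$ be a line bundle of a fixed class. By (N4),
$\theta^n=-\otimes\sO_S(-Q')$, so $\Hom(G,\theta^jM)=\Hom(M,\theta^jG)=0$ for
$j\gg0$. Filtering by powers of $\alpha$ and using Serre duality gives
\begin{align*}
\dim\Hom(G,M)&\le\sum_{j\ge0}\dim\Hom(G|_Q,\theta^jM|_Q),\\
\dim\Ext^2(G,M)&\le\sum_{j\ge1}\dim\Hom(M|_Q,\theta^jG|_Q).
\end{align*}
The bounds on ranks and slopes bound both the number of nonzero terms and their
sizes. As $\chi(G,M)$ is bounded, so is $\dim\Ext^1(G,M)$. Hence, if
$G_1,\dots,G_a$ is the exceptional collection of (N3), the spaces
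$\Ext^*(G_i,M)$ are bounded in dimension and in degree.

Decompose $M$ along this collection by the triangles
\[
R\Hom(G_i,M_i)\otimes G_i\to M_i\to M_{i-1},\qquad M_a=M,\quad M_0=0 .
\]
By descending induction, the graded spaces $W_i=R\Hom(G_i,M_i)$ have finitely
many possible dimension vectors. For each choice of these, $M_i$ is recovered
from $M_{i-1}$ and a class in $\Hom(M_{i-1},W_i\otimes G_i[1])$. Given a finite
type family of objects $M_{i-1}$, stratify its base by affine schemes on which
these groups form vector bundles compatible with base change. The total spaces
of these bundles carry universal cones. After $a$ such steps we obtain $P_0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $B_{V,\Psi}$ be an elliptic algebra over an algebraically closed field of
any characteristic, with $V$ normalized. A filtered deformation $A$ of
$B_{V,\Psi}$ is nontrivial if and only if there are an elliptic noncommutative
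del Pezzo surface $X$ of degree $d$, an admissible sheaf $M$ on $X$, and a graded
isomorphism $A^+\cong A_M^+$ taking $t$ to $\alpha$. In that case the
identification $\gr A\cong B_{V,\Psi}$ is induced by an equivalence
$\psi:\coh Q\to\coh E$ with $\psi(M|_Q)\cong V$ and
$\psi\theta^{-1}\cong\Psi\psi$.
\end{thm}

\begin{proof}
One direction is Proposition \ref{prop:nontriv}. The last assertion holds because
an elliptic algebra determines its triple $(\coh E,V,\Psi)$.

Let $A$ be nontrivial, and take $T$ and $R_T$ from Lemma \ref{lem:spread}. Let $e$
bound the degrees of the generators and relations of $R_T$ as a $T$-algebra. Take
$P_0$ from Lemma \ref{lem:bdd}, with $r$ the rank of $V$ and $b=\dim B_0$, and
write $M$ for the universal object. Let $P_1\subset P_0\times\Spec T$ be the open
set on which $R\Hom(M,\theta^{-j}M)$ is a vector bundle in degree 0 for
$0\le j\le e$. Let $P\to P_1$ be the scheme of graded homomorphisms
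\[
\varphi:R_T\to\bigoplus_{j\ge0}\Hom(M,\theta^{-j}M),\qquad \varphi(t)=\alpha .
\]
Such a homomorphism is given by finitely many elements subject to finitely many
equations, so $P$ is of finite type over $T$. After localizing $T$, we may assume
that $P$ is flat over $T$.

Choose a closed point $s$ of $\Spec T$, and let $\kappa$ be an algebraic closure
of its residue field. The deformation $A_s$ is nontrivial, and $\tau_s$ has
finite order. Propositions \ref{prop:cone} and \ref{prop:dp} and Lemma
\ref{lem:bdd} give a $\kappa$-point $x$ of $P$ over $s$ at which $M_\kappa$ is
admissible and satisfies $(*)$, and $\varphi_\kappa$ is an isomorphism. (Twisting
preserves these properties.) By Proposition \ref{prop:Y} and the proof of
Proposition \ref{prop:dp}, we also have
$\Ext^{>0}(M_\kappa,\theta^{-j}M_\kappa)=0$ for all $j\ge0$.

Lift a system of parameters of the local ring of the fiber $P_s$ at $x$ to
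functions on $P$. Their zero locus is quasi-finite over $T$ at $x$. By flatness,
it has a component through $x$ of dimension at least $\dim T$. This component
dominates $\Spec T$, and its function field is finite over that of $T$. Let $T'$
be the strict henselization of its local ring at $x$, modulo a minimal prime.
Then $T'$ has residue field $\kappa$, and its fraction field is algebraic over
that of $T$. So the inclusion $T\subset k$ extends to $T'\subset k$.

Now consider $(X,M,\varphi)$ over $T'$. By Lemma \ref{lem:gener}, $M_k$ is a
torsion-free sheaf. For every $j\ge0$, the perfect complex
$R\Hom(M,\theta^{-j}M)$ has special fiber concentrated in degree 0, so it is a
free $T'$-module. In particular $M_k$ is rigid and unobstructed. By Nakayama's
lemma, $\varphi$ is an isomorphism in each degree $j\ge0$. For $j<0$,
semicontinuity gives $\Hom(M_k,\theta^{-j}M_k)=0$. Finally, $M|_Q$ is a vector
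bundle because its special fiber is one, and $M_k|_Q$ is normalized by
semicontinuity of the Harder--Narasimhan polygon. Thus $M_k$ is admissible, and
$\varphi_k$ is the required isomorphism $A^+\cong A^+_{M_k}$.
\end{proof}

The theorem turns the existence of deformations into a question about
commutative surfaces. We record the simplest instances.

\begin{cor}
If $d\ge10$, then every filtered deformation of $B_{V,\Psi}$ is trivial, for any
$V$. If $k$ has characteristic $0$ and $V$ is stable of rank $r$, then
$B_{V,\Psi}$ has a nontrivial filtered deformation if and only if some smooth
commutative del Pezzo surface of degree $d$ carries an exceptional bundle of rank
$r$ with $-K\cdot c_1\equiv\deg V\pmod r$. This condition always holds for
$d\le4$, and for $d=9$ it forces $r$ to be a Markov number.
\end{cor}

\begin{proof}
The first claim holds because $Q^2\le9$. Now let $V$ be stable. The sheaf $M$ of
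Theorem \ref{thm:main} has $\End(M)=B_0=k$, so it is exceptional. The equivalence
$\psi$ preserves rank and changes the degree of $M|_Q$ by a multiple of $r$. By
\cite[Prop.~5.16]{R1} and the discussion following it, a class is represented by
an exceptional torsion-free sheaf on one surface of a given deformation type if
and only if it is so represented on all of them. This gives necessity.

For sufficiency, recall from \cite[\S6]{R1} that a pair $(X,\psi)$ is specified by
a homomorphism $K_0(X)\to K_0(E)$ with the appropriate ranks and degrees. The
autoequivalence $\Psi$ and the stable bundle $\psi(M|_Q)$ are determined by the
images of $[\mathrm{pt}]$, $[\sO_Q]$ and $[M]$. These three classes are linearly
independent and $\Pic^0(E)$ is divisible, so their determinants can be prescribed
at will. The resulting deformation is nontrivial by Proposition
\ref{prop:nontriv}.

Polishchuk and Rains \cite[Thm.~A]{PR} construct exceptional bundles of every
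coprime rank and degree on quartic del Pezzo surfaces. Pulling these back to
blowups settles $d\le4$. The ranks of exceptional bundles on $\P^2$ are the
Markov numbers \cite{Ru}.
\end{proof}

\begin{rem}
The criterion does not involve $E$, $\tau$, or the isomorphism class of $L$.
Likewise, whenever the computations of \cite[\S6]{R1} produce a weighted
projective space or a product of such spaces, Theorem \ref{thm:main} shows that
it surjects onto the coarse moduli space of filtered deformations.
\end{rem}

\end{document}
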